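\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\renewcommand{\setminus}{\smallsetminus}

\title[A maximum principle for weakly dependent random fields]
{A maximum principle for\\weakly dependent random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B20, 82B44}
\keywords{Variational principle, specific free energy, almost Gibbs measures,
diluted Ising model}

\begin{document}

\begin{abstract}
We give a short proof of the variational principle of Lammers and Tassy for
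weakly dependent specifications on a standard Borel state space. It rests on one
observation: a shift-invariant random field has zero specific free energy if and
only if no local function has a larger mean under it than the supremum of its
finite-volume Gibbs means. This follows from an exponential moment bound, and
replaces the conditional entropies, superadditivity and martingale convergence
of the original proof. The same bound identifies the minimizers for the Ising
model in a percolation environment directly, and shows that there is only one in
the nonmagnetic phase.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The variational principle without quasilocality}
Equilibrium for a lattice model can be defined locally, by the
Dobrushin--Lanford--Ruelle (DLR) equations, or globally, by minimizing the
specific free energy. The variational principle says that the two definitions
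agree for shift-invariant measures. It is classical for absolutely summable
potentials~\cite{Geo}, and can fail when the conditional probabilities depend
discontinuously on the boundary condition~\cite{KLR}. Lammers and
Tassy~\cite{LT} developed a theory for the specifications that are \emph{weakly
dependent} in the sense of Lewis, Pfister and Sullivan~\cite{LPS}. They
constructed the specific free energy, identified its minimizers with the
shift-invariant limits of finite-volume Gibbs measures, and described their
conditional distributions. They deduced that the Ising model in a percolation
environment~\cite{EMSS} has a unique minimizer throughout its nonmagnetic phase.

The hard direction is to extract local information from the vanishing of an
entropy density. The usual method, see F\"ollmer~\cite{Fol} and
Georgii~\cite[Theorem~15.37]{Geo}, splits the entropy of a large box into
conditional entropies, finds a small one, and converts it into a total variation
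estimate for conditional distributions. The extensions to almost Gibbs measures
in~\cite{KLR,EV} invoke this estimate. The proof in~\cite{LT} also starts from
conditional entropies. It then uses a multidimensional superadditive limit
theorem, a comparison of three notions of closure, a second entropy
decomposition, and martingale convergence.

\subsection{The maximum principle}
We work with functions instead of conditional distributions. Let $\gamma$ be a
shift-invariant specification, and let $f$ depend only on the states in a box
$\Delta$. Suppose that $\gamma_\Delta e^f\leq1$ for all boundary conditions. Then
a sum of $N$ disjoint translates of $f$ has exponential moment at most one under
the Gibbs measure of any box containing them. The entropy of a shift-invariant
$\mu$ relative to that measure is therefore at least $N\mu(f)$. Applied to small
functions, this shows that a minimizer $\mu$ satisfies
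\[
 \mu(f)\leq\sup\nolimits_\omega\gamma_\Delta f(\omega)
 \qquad\text{for every bounded function $f$ of the states in $\Delta$.}
\]
We call this the \emph{maximum principle}.

The DLR equations follow at once. If $g$ is local and $g\geq\gamma_\Lambda f$,
then $\gamma_\Delta(f-g)\leq0$ for large $\Delta$, so $\mu(f)\leq\mu(g)$. For a
finite state space, take for $g(\omega)$ the supremum of $\gamma_\Lambda f$ over
the configurations that agree with $\omega$ on a large box. If $\gamma_\Lambda f$
is continuous $\mu$-almost everywhere, then letting the box grow gives
$\mu(f)\leq\mu(\gamma_\Lambda f)$, and replacing $f$ by $-f$ gives equality.

\subsection{Main results}
We prove the general theorem of~\cite[Sections~3.1--3.4]{LT} and the uniqueness
theorem \cite[Theorem~6.4]{LT} under their original hypotheses, using no result
of that paper. The only fact about entropy that we need is the
Donsker--Varadhan formula. The assertions about closures of sets of measures
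need one convexity step, which is a nearest-point projection in $L^2$. The
uniqueness theorem needs neither this step nor continuity of the specification.

The closest earlier argument that we know is due to Chazottes and
Redig~\cite{CR}. They insert sums of translates into the Donsker--Varadhan
formula to show that Gaussian concentration forces uniqueness. We centre each
translate by its largest conditional mean instead of its mean. The exponential
bound then holds for every specification, even when phases coexist. It is proved
by the successive conditioning familiar from Azuma's inequality~\cite{Azu}.
Nonnegative functions with mean at most one under a whole family of laws are
known in statistics as e-variables, and their duality with relative entropy is
developed in~\cite{LRR}. The envelopes $g$ above appear
in~\cite[Theorem~3.1]{KLR}. Two short standard steps are the same as
in~\cite{LT}: the averaging that produces a minimizer, and the iteration that
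gives finite energy.

\subsection{Structure}
Sections~\ref{s:def} and~\ref{s:main} contain the definitions and statements.
Section~\ref{s:sfe} proves the maximum principle and constructs the specific
free energy. Section~\ref{s:min} describes the minimizers. Section~\ref{s:app}
treats the Ising model in a percolation environment.

\section{Definitions}\label{s:def}

\subsection{Random fields}
Let $(E,\mathcal E)$ be a standard Borel space, $S:=\mathbb Z^d$, and
$(\Omega,\mathcal F):=(E,\mathcal E)^S$. The letters $\Lambda$ and $\Delta$
denote finite subsets of $S$, and $\Delta_n:=\{-n,\dots,n\}^d$. For $V\subset S$,
the restriction $\omega\mapsto\omega_V$ generates the $\sigma$-algebra
$\mathcal F_V$, and we identify $\mathcal F_V$-measurable functions with
functions on $E^V$. Juxtaposition joins configurations on disjoint sets. A
\emph{random field} is a probability measure $\mu$ on $\Omega$; its marginal on
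$E^\Lambda$ is $\mu_\Lambda$. A shift $\theta$ of $S$ acts by
$(\theta\omega)_x=\omega_{\theta x}$.

Let $\mathcal L_n$ be the space of bounded $\mathcal F_{\Delta_n}$-measurable
functions, and $\mathcal L:=\bigcup_n\mathcal L_n$ the space of \emph{local}
functions. The \emph{$\mathcal L$-topology} on random fields is generated by the
maps $\mu\mapsto\mu(f)$ with $f\in\mathcal L$. For a set $\mathcal B$ of
probability measures on $E^\Lambda$, we write $\mathcal C(\mathcal B)$ for its
closure in the topology of setwise convergence.

\subsection{Entropy and max-entropy}
Let $\pi$ and $\rho$ be probability measures on the same space. Their relative
entropy $\mathcal H(\pi|\rho)$ is $\pi(\log d\pi/d\rho)$ if $\pi\ll\rho$, and
$\infty$ otherwise. The Donsker--Varadhan formula \cite[Chapter~5]{RS} states that
\begin{equation}\label{eq:DV}
 \mathcal H(\pi|\rho)=\sup\bigl\{\pi(f)-\log\rho(e^f):
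 \text{$f$ bounded and measurable}\bigr\}.
\end{equation}
It shows that
\begin{equation}\label{eq:compare}
 \rho\leq e^c\rho'\quad\Longrightarrow\quad
 \mathcal H(\pi|\rho')\leq\mathcal H(\pi|\rho)+c.
\end{equation}
In particular, $\mathcal H(\pi|\rho)$ is at most the \emph{max-entropy}
$\mathcal H^\infty(\pi|\rho):=\inf\{c:\pi\leq e^c\rho\}$.

\subsection{Weakly dependent specifications}
A \emph{resampling family} is a family $\gamma=(\gamma_\Lambda)$ of probability
kernels from $(\Omega,\mathcal F)$ to itself such that, for bounded measurable
$f$ and $g$,
\begin{enumerate}
 \item $\gamma_\Lambda(gf)=g\,\gamma_\Lambda f$ if $g$ is
 $\mathcal F_{S\setminus\Lambda}$-measurable (properness),
 \item $\gamma_\Delta\gamma_\Lambda f=\gamma_\Delta f$ if $\Lambda\subset\Delta$
 (consistency),
 \item $\gamma_{\theta\Lambda}(f\circ\theta)=(\gamma_\Lambda f)\circ\theta$ for
 each shift $\theta$ (shift-invariance).
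\end{enumerate}
It is a \emph{specification} if, in addition, $\gamma_\Lambda f$ is always
$\mathcal F_{S\setminus\Lambda}$-measurable. We write
$\hat\gamma_\Lambda(\cdot,\omega)$ for the marginal of
$\gamma_\Lambda(\cdot,\omega)$ on $E^\Lambda$. For a specification, put
\[
 \mathcal B_\Lambda:=\{\nu\hat\gamma_\Lambda:\text{$\nu$ a random field}\},\qquad
 D_\Lambda:=\sup_{\pi,\rho\in\mathcal B_\Lambda}\mathcal H^\infty(\pi|\rho),\qquad
 D_n:=D_{\Delta_n}.
\]
It is \emph{weakly dependent} if each $D_\Lambda$ is finite and
$D_n=o(|\Delta_n|)$. In that case
\begin{equation}\label{eq:dom}
 \pi\leq e^{D_\Lambda}\rho\qquad\text{for all $\pi,\rho\in\mathcal B_\Lambda$.}
\end{equation}

\subsection{DLR states and continuity}
Let $\mu_\Lambda^\omega$ be a regular conditional distribution of the states in
$\Lambda$ given $\mathcal F_{S\setminus\Lambda}$, under $\mu$. We call $\mu$ a
\emph{DLR state} of a specification $\gamma$ if $\mu\gamma_\Lambda=\mu$ for all
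$\Lambda$, or equivalently if
$\mu^\omega_\Lambda=\hat\gamma_\Lambda(\cdot,\omega)$ almost surely for all
$\Lambda$. Following~\cite{LT}, set
\[
 \mathcal B_{\Lambda,\Delta,\omega}:=
 \{\nu\hat\gamma_\Lambda:\nu_\Delta=\delta_{\omega_\Delta}\},\qquad
 \mathcal B_{\Lambda,\omega}:=
 \bigcap\nolimits_m\mathcal C(\mathcal B_{\Lambda,\Delta_m,\omega}),
\]
and let $\Omega_\gamma$ be the set of $\omega$ with
$\mathcal B_{\Lambda,\omega}=\{\hat\gamma_\Lambda(\cdot,\omega)\}$ for all
$\Lambda$. This set contains every point at which all the functions
$\hat\gamma_\Lambda(A,\cdot)$ are continuous, where $\Omega$ carries the product
of the discrete topologies. A DLR state carried by $\Omega_\gamma$ is
\emph{almost Gibbs}.

\subsection{Test functions}
For a resampling family $\gamma$ and a random field $\mu$, define
\[
 \mathcal T_n:=\{f\in\mathcal L_n:\gamma_{\Delta_n}e^f\leq1\text{ everywhere}\},
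 \qquad
 s(\mu|\gamma):=\sup_n\sup_{f\in\mathcal T_n}\frac{\mu(f)}{|\Delta_n|}.
\]
Note that $s(\mu|\gamma)\geq0$, because $0\in\mathcal T_n$. We say that $\mu$
satisfies the \emph{maximum principle} for $\gamma$ if
\begin{equation}\label{eq:MP}\tag{MP}
 \mu(f)\leq\sup\nolimits_\omega\gamma_{\Delta_n}f(\omega)
 \qquad\text{for all $n$ and all $f\in\mathcal L_n$.}
\end{equation}

\section{Main results}\label{s:main}

\subsection{The weakly dependent setting}
The first theorem collects the general results of~\cite{LT}. The identity $h=s$
and condition~(b) are the additions that drive our proof.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a weakly dependent specification, $\mu$ a shift-invariant random
field, and $\nu$ any random field.
\begin{enumerate}
 \item The \emph{specific free energy}
 $h(\mu|\gamma):=\lim_n|\Delta_n|^{-1}
 \mathcal H(\mu_{\Delta_n}|\nu\hat\gamma_{\Delta_n})$
 exists and equals $s(\mu|\gamma)$. In particular, it does not depend on $\nu$.
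 \item For $C\in[0,\infty)$, the shift-invariant random fields with
 $h(\cdot|\gamma)\leq C$ form a nonempty compact set in the $\mathcal L$-topology.
 For $C=0$ this is the set $h_0(\gamma)$ of \emph{minimizers}.
 \item The following are equivalent:
 \begin{enumerate}[label=\textup{(\alph*)}]
  \item $\mu\in h_0(\gamma)$;
  \item $\mu$ satisfies \eqref{eq:MP};
  \item $\nu^n\gamma_{\Delta_n}\to\mu$ in the $\mathcal L$-topology for some
  random fields $\nu^n$;
  \item $\mu_{\Delta_n}\in\mathcal C(\mathcal B_{\Delta_n})$ for all $n$;
  \item $\mathcal H^\infty(\mu_{\Delta_n}|\nu\hat\gamma_{\Delta_n})=o(|\Delta_n|)$.
 \end{enumerate}
 \item Let $\lambda\in\mathcal B_{\{0\}}$ and $\varepsilon:=e^{-D_{\{0\}}}$. If
 $\mu\in h_0(\gamma)$, then for each $\Lambda$ and $\mu$-almost every $\omega$ we
 have $\mu_\Lambda^\omega\in\mathcal B_{\Lambda,\omega}$ and the finite energy
 bound $\mu_\Lambda^\omega\geq(\varepsilon\lambda)^\Lambda$.
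 \item If $\mu$ is a DLR state, then $\mu\in h_0(\gamma)$. If
 $\mu\in h_0(\gamma)$ and $\mu(\Omega_\gamma)=1$, then $\mu$ is almost Gibbs.
 \item If $\nu\in h_0(\gamma)$, then
 $h(\mu|\nu):=\lim_n|\Delta_n|^{-1}\mathcal H(\mu_{\Delta_n}|\nu_{\Delta_n})$
 exists and equals $h(\mu|\gamma)$. As $\gamma$ ranges over the weakly dependent
 specifications, the sets $h_0(\gamma)$ are the classes of an equivalence
 relation on their union, namely $h(\mu|\nu)=0$.
\end{enumerate}
\end{theorem}

\subsection{Applications}
The second theorem concerns the Ising model at inverse temperature $\beta$ on the
open sites of a percolation with law $P_p$. Here $|\omega|$ is the percolation
configuration, $\kappa$ resamples the spins of open sites, $M$ is the event that
the plus and minus states differ, and $K_{p,\beta}$ is the joint law of the
percolation and its plus state. Section~\ref{s:app} gives the definitions.

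\begin{theorem}\label{thm:ising}
Let $p\in(0,1)$ and $\beta\geq0$, and let $\gamma$ be the
specification~\eqref{eq:gamma}. A shift-invariant random field $\mu$ belongs to
$h_0(\gamma)$ if and only if
\begin{equation}\label{eq:quenched}
 \text{$|\omega|$ has law $P_p$ under $\mu$,}\qquad\text{and}\qquad
 \text{$\mu\kappa_\Lambda=\mu$ for all $\Lambda$.}
\end{equation}
Consequently, $h_0(\gamma)=\{K_{p,\beta}\}$ if and only if $P_p(M)=0$.
\end{theorem}

Uniqueness when $P_p(M)=0$ is \cite[Theorem~6.4]{LT}. The
description~\eqref{eq:quenched} is a form of the relative variational principle,
studied by Ledrappier~\cite{Led}, Sepp\"al\"ainen~\cite{Sep}, and Barbieri,
G\'omez, Marcus and Taati~\cite{BGMT}; we do not use their results. The other
applications in~\cite{LT} are to summable potentials and to the random-cluster
and loop $O(n)$ models. They consist in checking weak dependence and the
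condition $\mu(\Omega_\gamma)=1$ of Theorem~\ref{thm:main}, and we do not repeat
those checks.

\section{The specific free energy}\label{s:sfe}

This section proves parts (1) and (2) of Theorem~\ref{thm:main}. The first two
lemmas are the core of the paper. They hold for any resampling family $\gamma$.

\subsection{The maximum principle}

\begin{lemma}\label{lem:tile}
If $\mu$ is shift-invariant, then for any random fields $\nu^n$,
\[
 \liminf_{n\to\infty}|\Delta_n|^{-1}
 \mathcal H(\mu_{\Delta_n}|\nu^n\hat\gamma_{\Delta_n})\geq s(\mu|\gamma).
\]
\end{lemma}

\begin{proof}
Let $f\in\mathcal T_m$. The box $\Delta_n$ contains
$N:=\lfloor(2n+1)/(2m+1)\rfloor^d$ disjoint translates
$\Lambda_k=\theta_k\Delta_m$. Put $f_k:=f\circ\theta_k$ and
$\rho:=\nu^n\gamma_{\Delta_n}$. We have $\rho=\rho\gamma_{\Lambda_k}$, and
$f_1,\dots,f_{k-1}$ do not depend on the states in $\Lambda_k$. Hence
\[
 \rho(e^{f_1+\dots+f_k})
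 =\rho(e^{f_1+\dots+f_{k-1}}\,\gamma_{\Lambda_k}e^{f_k})
 \leq\rho(e^{f_1+\dots+f_{k-1}})\leq\dots\leq1.
\]
Inserting $f_1+\dots+f_N$ in~\eqref{eq:DV} gives
$\mathcal H(\mu_{\Delta_n}|\rho_{\Delta_n})\geq N\mu(f)$. Finally,
$N/|\Delta_n|\to1/|\Delta_m|$.
\end{proof}

\begin{lemma}\label{lem:MP}
We have $s(\mu|\gamma)=0$ if and only if $\mu$ satisfies \eqref{eq:MP}.
\end{lemma}

\begin{proof}
Each $f\in\mathcal T_n$ has $\gamma_{\Delta_n}f\leq\gamma_{\Delta_n}e^f-1\leq0$,
so \eqref{eq:MP} implies $s(\mu|\gamma)=0$. Conversely, let $s(\mu|\gamma)=0$.
After subtracting a constant and scaling, we must show that $\mu(f)\leq0$ when
$f\in\mathcal L_n$, $|f|\leq1$ and $\gamma_{\Delta_n}f\leq0$. For $0<t\leq1$,
\[
 \gamma_{\Delta_n}e^{tf}\leq\gamma_{\Delta_n}(1+tf+t^2)\leq e^{t^2}.
\]
Thus $tf-t^2\in\mathcal T_n$, and so $\mu(f)\leq t$. Let $t\to0$.
\end{proof}

\subsection{Existence of the limit}
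From here to the end of Section~\ref{s:min}, we take $\gamma$, $\mu$ and $\nu$ as
in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:limit}
The limit $h(\mu|\gamma)$ exists and equals $s(\mu|\gamma)$.
\end{lemma}

\begin{proof}
Put $\rho:=\nu\hat\gamma_{\Delta_n}$. For each $f\in\mathcal L_n$, the function
$f-\log\rho(e^f)-D_n$ lies in $\mathcal T_n$ by~\eqref{eq:dom}. So \eqref{eq:DV}
gives $\mathcal H(\mu_{\Delta_n}|\rho)\leq|\Delta_n|s(\mu|\gamma)+D_n$.
Lemma~\ref{lem:tile} is the matching lower bound.
\end{proof}

\subsection{Level sets}

\begin{lemma}\label{lem:level}
For $C\in[0,\infty)$, the set $\{h(\cdot|\gamma)\leq C\}$ is compact and nonempty.
\end{lemma}

\begin{proof}
By Tychonoff's theorem, the positive linear functionals $\ell$ on $\mathcal L$
with $\ell(1)=1$ form a compact space $\mathcal K$ under pointwise convergence.
Let $\mathcal K_C$ be the closed subset of shift-invariant $\ell$ with
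$\ell\leq C|\Delta_n|$ on each $\mathcal T_n$. Suppose that $\ell\in\mathcal K_C$
and $A_k\downarrow\varnothing$ in $\mathcal F_{\Delta_n}$. By~\eqref{eq:dom},
$\gamma_{\Delta_n}1_{A_k}\to0$ uniformly. For any $t>0$ we therefore have
$t1_{A_k}-1\in\mathcal T_n$ for large $k$, whence
$\lim_k\ell(1_{A_k})\leq(1+C|\Delta_n|)/t$. So $\ell$ is countably additive on
each $\mathcal F_{\Delta_n}$, and is a random field by Kolmogorov's extension
theorem. Lemma~\ref{lem:limit} now identifies the level set with the compact set
$\mathcal K_C$.

Next, let $\delta$ be the point mass at a constant configuration, and let $\ell$
be a cluster point in $\mathcal K$ of the averages
$\mu^m:=|\Delta_m|^{-1}\sum_{x\in\Delta_m}\delta\gamma_{\Delta_{2m}+x}$. A fixed
shift changes a fraction $O(1/m)$ of the terms, so $\ell$ is shift-invariant. For
$f\in\mathcal T_n$ and $m\geq n$, consistency gives
$\mu^m(f)=\mu^m(\gamma_{\Delta_n}f)\leq0$. Hence
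$\ell\in\mathcal K_0\subset\mathcal K_C$.
\end{proof}

\section{Minimizers of the specific free energy}\label{s:min}

We now read off parts (3)--(6) of Theorem~\ref{thm:main} from the maximum
principle.

\subsection{Limits of finite-volume Gibbs measures}
Choose a countable algebra generating $\mathcal E^\Lambda$, and let
$\mathcal Q_\Lambda$ consist of the rational linear combinations of its
indicators. This countable set is dense in $L^2(\tau)$ for every finite measure
$\tau$ on $E^\Lambda$.

\begin{lemma}\label{lem:proj}
Let $\mathcal B\subset\mathcal B_\Lambda$ be nonempty and convex. If a
probability measure $\pi$ satisfies $\pi(f)\leq\sup_{\rho\in\mathcal B}\rho(f)$
for all $f\in\mathcal Q_\Lambda$, then $\pi$ is a limit in total variation of
members of $\mathcal B$.
\end{lemma}

\begin{proof}
Pick $\rho_0\in\mathcal B$ and put $\tau:=\pi+e^{D_\Lambda}\rho_0$. Then $\pi$ and
all members of $\mathcal B$ have densities at most one with respect to $\tau$.
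The assumed inequality thus extends by continuity to all $f\in L^2(\tau)$. Let
$u$ be the density of $\pi$, and $v$ the point nearest to $u$ in the
$L^2(\tau)$-closure of the densities of $\mathcal B$. By convexity,
$\rho(u-v)\leq\langle v,u-v\rangle$ for all $\rho\in\mathcal B$. Taking $f=u-v$
gives $\langle u,u-v\rangle\leq\langle v,u-v\rangle$, so $u=v$. Convergence of
densities in $L^2(\tau)$ implies convergence in total variation.
\end{proof}

\begin{corollary}\label{cor:equiv}
Conditions \textup{(a)--(e)} of Theorem~\ref{thm:main} are equivalent.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:MP} and~\ref{lem:limit} give (a)$\Leftrightarrow$(b). Under (b),
Lemma~\ref{lem:proj} provides $\nu^n$ such that $\nu^n\hat\gamma_{\Delta_n}$ is
within $1/n$ of $\mu_{\Delta_n}$ in total variation, which gives (c). For
$n\geq m$, the marginal of $\nu^n\gamma_{\Delta_n}$ on $E^{\Delta_m}$ lies in
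$\mathcal B_{\Delta_m}$, so (c) implies (d). Each inequality in~\eqref{eq:MP} is
a closed condition that holds on $\mathcal B_{\Delta_n}$, so (d) implies (b).
Applying \eqref{eq:MP} to $\pm1_A$ and using~\eqref{eq:dom} yields
\begin{equation}\label{eq:sandwich}
 e^{-D_n}\rho\leq\mu_{\Delta_n}\leq e^{D_n}\rho
 \qquad\text{for all $\rho\in\mathcal B_{\Delta_n}$,}
\end{equation}
so (b) implies (e). Finally, (e) implies (a) since
$\mathcal H\leq\mathcal H^\infty$.
\end{proof}

\subsection{Conditional distributions}
The next proof is the envelope argument of the introduction. We use an essential
supremum so that the envelope is measurable when $E$ is uncountable. Recall that
any family of measurable functions on a probability space has a countable
subfamily whose supremum dominates each member almost surely
\cite[Proposition~VI-1-1]{Nev}.

\begin{lemma}\label{lem:cond}
If $\mu\in h_0(\gamma)$, then $\mu^\omega_\Lambda\in\mathcal B_{\Lambda,\omega}$
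for $\mu$-almost every $\omega$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal Q_\Lambda$ and $\Delta_n\supset\Lambda$. Consider the
$\mathcal F_{\Delta_n\setminus\Lambda}$-measurable functions
\[
 u_\xi(\omega):=\gamma_\Lambda f(\omega_{\Delta_n}\xi_{S\setminus\Delta_n}),
 \qquad\xi\in\Omega.
\]
All members of $\mathcal B_{\Delta_n}$ have the same null sets. Let $g_n$ be the
supremum of countably many $u_\xi$, chosen to dominate each $u_\xi$ off such a
null set. For every $\xi$ we then have $\gamma_\Lambda f=u_\xi\leq g_n$ almost
surely under $\gamma_{\Delta_n}(\cdot,\xi)$. So for
$A\in\mathcal F_{\Delta_n\setminus\Lambda}$,
\[
 \gamma_{\Delta_n}\bigl(1_A(f-g_n)\bigr)
 =\gamma_{\Delta_n}\bigl(1_A(\gamma_\Lambda f-g_n)\bigr)\leq0,
\]
and \eqref{eq:MP} gives $\mu(1_Af)\leq\mu(1_Ag_n)$. Put $g:=\limsup_ng_n$. Since
$|g_n|\leq\|f\|_\infty$, Fatou's lemma gives $\mu(1_Af)\leq\mu(1_Ag)$ for all
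local $A\in\mathcal F_{S\setminus\Lambda}$. This extends to all
$A\in\mathcal F_{S\setminus\Lambda}$ by the monotone class theorem. Hence, almost
surely,
\begin{equation}\label{eq:envelope}
 \mu_\Lambda^\omega(f)\leq g(\omega)\leq
 \sup\{\gamma_\Lambda f(\zeta):\zeta_{\Delta_m}=\omega_{\Delta_m}\}
 \qquad\text{for all $m$.}
\end{equation}
One null set serves all $f\in\mathcal Q_\Lambda$. Off that set, apply
Lemma~\ref{lem:proj} to each $\mathcal B_{\Lambda,\Delta_m,\omega}$.
\end{proof}

\begin{corollary}
Parts \textup{(4)} and \textup{(5)} of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
By~\eqref{eq:dom} and shift-invariance,
$\hat\gamma_{\{x\}}(\cdot,\omega)\geq\varepsilon\lambda$ for all $x$ and
$\omega$. As $\gamma_\Lambda=\gamma_\Lambda\prod_{x\in\Lambda}\gamma_{\{x\}}$,
every member of $\mathcal B_\Lambda$ dominates $(\varepsilon\lambda)^\Lambda$,
and hence so does every member of $\mathcal C(\mathcal B_\Lambda)$. With
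Lemma~\ref{lem:cond}, this proves (4). If $\mu$ is a DLR state, then the choice
$\nu=\mu$ shows that $h(\mu|\gamma)=0$. The other half of (5) is
Lemma~\ref{lem:cond} together with the definition of $\Omega_\gamma$.
\end{proof}

\begin{remark*}
If $\mu$ is carried by the points of continuity of $\gamma$, then
\eqref{eq:envelope} for $\pm f$ is already the DLR equation, and
Lemma~\ref{lem:proj} is not needed.
\end{remark*}

\subsection{Duality between random fields and specifications}

\begin{corollary}
Part \textup{(6)} of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Let $\nu\in h_0(\gamma)$. By \eqref{eq:sandwich} for $\nu$
and~\eqref{eq:compare}, replacing $\nu\hat\gamma_{\Delta_n}$ by $\nu_{\Delta_n}$
changes the relative entropy of $\mu_{\Delta_n}$ by at most $D_n$. So
$h(\mu|\nu)=h(\mu|\gamma)$. Thus $h_0(\gamma)=\{\mu:h(\mu|\nu)=0\}$ for each of
its members $\nu$, and two such sets are equal or disjoint.
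\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Application: the Griffiths singularity random field}\label{s:app}

\subsection{The Ising model on the open sites}
Let $E=\{-1,0,1\}$, where $0$ marks a closed site, and write
$|\omega|:=(|\omega_x|)_{x\in S}$. Under $P_p$ the states are independent, equal
to $1$ with probability $p$ and to $0$ otherwise. Let
$\kappa_\Lambda(\cdot,\omega)$ be the probability measure on
$\{\zeta:|\zeta|=|\omega|,\ \zeta_{S\setminus\Lambda}=\omega_{S\setminus\Lambda}\}$
with weights $\exp(\beta\sum_{xy}\zeta_x\zeta_y)$, where the sum is over the
lattice edges meeting $\Lambda$. (The exponent is printed with the opposite sign
in~\cite{LT}, but the model described there is the ferromagnet.) Then $\kappa$ is
a resampling family, and $\kappa_\Lambda$ maps $\mathcal L$ to $\mathcal L$.

We use the following standard monotonicity facts \cite[Section~4]{GHM}. For
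increasing $f\in\mathcal L$,
\begin{equation}\label{eq:mono}
 \kappa_{\Delta_n}f(-|\omega|)\leq\kappa_{\Delta_n}f(\omega)
 \leq\kappa_{\Delta_n}f(|\omega|).
\end{equation}
The outer terms converge as $n\to\infty$, to $\kappa^-f(\omega)$ and
$\kappa^+f(\omega)$. Increasing functions span $\mathcal L$, and these limits
define probability kernels $\kappa^\pm$. They depend only on $|\omega|$, preserve
$|\omega|$, commute with shifts, and satisfy
$\kappa^\pm\kappa_\Lambda=\kappa^\pm$. Put
\[
 M:=\{\omega:\kappa^-(\cdot,\omega)\neq\kappa^+(\cdot,\omega)\},\qquad
 K_{p,\beta}:=P_p\kappa^+.
\]

\subsection{The specification}
For $\zeta\in E^\Lambda$, let
$\alpha_\zeta:=\hat\kappa_\Lambda(\cdot,\zeta0_{S\setminus\Lambda})$ be the free
Ising measure on the open sites of $\zeta$. Define the probability measure
$Q_\Lambda(\zeta):=(P_p)_\Lambda(|\zeta|)\,\alpha_\zeta(\zeta)$. Let
$\partial\Lambda$ be the edge boundary of $\Lambda$, and
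$F_\Lambda(\omega):=\exp(\beta\sum_{xy\in\partial\Lambda}\omega_x\omega_y)$. The
specification of \cite[Section~6.4]{LT} is
\begin{equation}\label{eq:gamma}
 \hat\gamma_\Lambda(\zeta,\omega):=\frac{Q_\Lambda(\zeta)}{Z_\Lambda^\omega}\cdot
 \frac{F_\Lambda(\zeta\omega_{S\setminus\Lambda})}
 {\iint F_\Lambda(\eta\xi_{S\setminus\Lambda})\,\alpha_\zeta(d\eta)\,
 \kappa^+(d\xi,0_\Lambda\omega_{S\setminus\Lambda})},
\end{equation}
where $Z_\Lambda^\omega$ normalizes.

To see that these kernels are consistent, let $\Lambda\subset\Delta_{n-1}$ and
replace $\kappa^+(\cdot,\omega')$ by $\kappa_{\Delta_n}(\cdot,|\omega'|)$. The
double integral becomes the ratio of the plus partition functions in $\Delta_n$
with and without the edges of $\partial\Lambda$. The right side is then
proportional, in $\zeta$, to $w_n(\zeta\omega_{S\setminus\Lambda})$, where
$w_n(\omega):=(P_p)_{\Delta_n}(|\omega_{\Delta_n}|)\,
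\hat\kappa_{\Delta_n}(\omega_{\Delta_n},|\omega|)$. As $w_n$ does not involve
$\Lambda$, the modified kernels are consistent, and so are their limits.

The second fraction in~\eqref{eq:gamma} lies between
$e^{-2\beta|\partial\Lambda|}$ and $e^{2\beta|\partial\Lambda|}$, and therefore
so does $Z^\omega_\Lambda$. Thus $\hat\gamma_\Lambda(\cdot,\omega)$ is within a
factor $e^{4\beta|\partial\Lambda|}$ of $Q_\Lambda$. Hence $\gamma$ is weakly
dependent, and by~\eqref{eq:compare} a shift-invariant $\mu$ is a minimizer if
and only if
\begin{equation}\label{eq:Q}
 \mathcal H(\mu_{\Delta_n}|Q_{\Delta_n})=o(|\Delta_n|).
\end{equation}

\subsection{The minimizers}
The proof uses only Lemmas~\ref{lem:tile} and~\ref{lem:MP}, once for the spins
and once for the environment.

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Assume~\eqref{eq:Q}. We have $Q_{\Delta_n}=\nu^n\hat\kappa_{\Delta_n}$, where
$\nu^n$ is percolation in $\Delta_n$ with all other sites closed. By the two
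lemmas, $\mu$ satisfies \eqref{eq:MP} for $\kappa$. If $f\in\mathcal L$, then the
local functions $\pm(f-\kappa_\Lambda f)$ are annihilated by $\kappa_{\Delta_n}$
for large $n$. Hence $\mu(f)=\mu(\kappa_\Lambda f)$.

Let $\bar\mu$ be the law of $|\omega|$ under $\mu$. Restricting \eqref{eq:DV} to
functions of $|\omega|$ gives
$\mathcal H(\bar\mu_{\Delta_n}|(P_p)_{\Delta_n})=o(|\Delta_n|)$. By the two
lemmas, $\bar\mu$ satisfies \eqref{eq:MP} for the family that resamples sites
independently according to $P_p$. This says that $\bar\mu(f)\leq P_p(f)$ for all
$f\in\mathcal L$, so $\bar\mu=P_p$. We have proved~\eqref{eq:quenched}.

Conversely, assume~\eqref{eq:quenched}. Integrating the bound
\[
 \hat\kappa_\Lambda(\zeta,\omega)\leq
 e^{2\beta|\partial\Lambda|}\,\alpha_\zeta(\zeta)\,1(|\omega_\Lambda|=|\zeta|)
\]
against $\mu$ gives $\mu_\Lambda\leq e^{2\beta|\partial\Lambda|}Q_\Lambda$, and
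\eqref{eq:Q} follows.

In particular, $P_p\kappa^-$ and $P_p\kappa^+$ are minimizers. Their conditional
laws given $|\omega|$ are $\kappa^-$ and $\kappa^+$, so they coincide exactly
when $P_p(M)=0$. For any minimizer $\mu$ and increasing $f\in\mathcal L$,
integrating \eqref{eq:mono} and letting $n\to\infty$ gives
$P_p\kappa^-(f)\leq\mu(f)\leq P_p\kappa^+(f)$. So $\mu=K_{p,\beta}$ when
$P_p(M)=0$.
\end{proof}

\subsection{Below magnetization}
Continuity enters only when the result is put in the form of a variational
principle.

\begin{corollary}
If $P_p(M)=0$, then a shift-invariant random field is a minimizer of $\gamma$ if
and only if it is almost Gibbs.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main}(5) and~\ref{thm:ising}, we need only show that
$K_{p,\beta}$ is carried by $\Omega_\gamma$. Let $f\in\mathcal L_n$ be
increasing, and let $\xi=\eta$ on $\Delta_{n+1}$. By \eqref{eq:mono},
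$\kappa^+f(\xi)=\kappa^+\kappa_{\Delta_n}f(\xi)$ lies between the two numbers
$\kappa_{\Delta_n}f(\pm|\eta|)$. Letting $n\to\infty$ shows that $\kappa^+f$ is
continuous at each $\eta\notin M$, and by linearity this holds for all
$f\in\mathcal L$. By~\eqref{eq:gamma}, we therefore have $\omega\in\Omega_\gamma$
unless $0_\Lambda\omega_{S\setminus\Lambda}\in M$ for some $\Lambda$. For each
$\Lambda$, this event has $K_{p,\beta}$-probability at most
$(1-p)^{-|\Lambda|}P_p(M)=0$.
\end{proof}

\end{document}
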